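\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[bookmarks=false]{hyperref}
\usepackage{parskip}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Tor}{\mathbb{T}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Was}{\mathbb{W}_2}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\dBL}{d_{\mathrm{BL}}}
\DeclareMathOperator{\Id}{Id}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

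\title[Schr\"odinger bridge approximation to quantum dynamics]{Same Marginal Schr\"odinger Bridge Approximation to the Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hall, Deckert and Wiseman asked whether quantum mechanics arises as the limit of finitely many classical ``worlds'' coupled by a universal potential. We construct such a potential in every dimension from the same marginal Schr\"odinger bridges of the empirical measure of the worlds, and prove convergence for wave functions without nodes. The $N$ worlds follow the Bohmian trajectories, and their empirical measure tracks $|\psi_t|^2$, with mean squared error $O(N^{-2/(d+4)})$ up to logarithms. The result covers all smooth nowhere vanishing solutions on the torus, and a class of solutions on $\R^d$ that includes Gaussian packets and two-slit interference. The minimal classical energy converges to the ground state energy at the same rate. The proof compares the bridges with the Langevin diffusion of $|\psi_t|^2$.
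\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Let $\M$ stand for either $\R^d$ or the flat torus $\Tor^d=\R^d/\mathbb{Z}^d$, where $d\ge1$. One symbol will serve for an absolutely continuous measure and for its density, and $\Was$ is the quadratic Wasserstein distance. The entropy, Fisher information and relative Fisher information are
\[
\Ent(m)=\int\log m\,dm,\qquad I(m)=\int|\nabla\log m|^2dm,\qquad I(m|\sigma)=\int\Big|\nabla\log\frac m\sigma\Big|^2dm .
\]
Fix a smooth function $V:\M\to\R$ with bounded Hessian, and consider the Schr\"odinger equation
\begin{equation}\label{eq:schrodinger}
i\partial_t\psi=-\tfrac12\Delta\psi+V\psi,\qquad \int|\psi_0|^2=1 .
\end{equation}
Where $\psi\neq0$, write $\psi=\sqrt\sigma e^{iS}$, $\sigma=e^{-g}$ and $u=\nabla S$. Then \eqref{eq:schrodinger} yields the Madelung equations \cite{madelung}
\begin{equation}\label{eq:madelung}
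\partial_t\sigma+\nabla\cdot(\sigma u)=0,\qquad \partial_tu+(u\cdot\nabla)u=-\nabla V+\nabla\cU,
\end{equation}
in which
\begin{equation}\label{eq:U}
\cU:=\frac{\Delta\sqrt\sigma}{2\sqrt\sigma}=\frac18|\nabla g|^2-\frac14\Delta g .
\end{equation}
The function $-\cU$ is the \textbf{quantum potential}, and the solutions of $\dot y=u_t(y)$ are the \textbf{Bohmian trajectories} \cite{bohm}.

Hall, Deckert and Wiseman \cite{HDW} proposed to dispense with $\psi$. In their \textbf{many interacting worlds} approach, a configuration $\bx=(x_1,\dots,x_N)\in\M^N$ obeys Newton's equations for a Hamiltonian
\begin{equation}\label{eq:hamiltonian}
\sum_{i=1}^N\Big(\frac12|\dot x_i|^2+V(x_i)\Big)+N\cQ(\bx).
\end{equation}
The \textbf{interworld potential} $\cQ$ must be universal, in that it depends on neither $\psi$ nor $V$. Suppose the worlds start with law $|\psi_0|^2$ and velocities $u_0(x_i)$. Can $\cQ$ be chosen so that the empirical measure $\rho=\frac1N\sum_i\delta_{x_i}$ converges to $|\psi_t|^2$ at later times? The evidence in \cite{HDW} is formal and numerical, and we know of no proof for any choice of $\cQ$. We answer the question affirmatively, in every dimension, for wave functions without nodes.

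Our potential is built from Schr\"odinger bridges. Let $p_s$ be the transition density of Brownian motion on $\M$, and set
\begin{equation}\label{eq:Ents}
\Ent_s(\bx):=-\min_{\pi}\sum_{i,j}\pi_{ij}\log\frac{N^2\pi_{ij}}{p_s(x_i,x_j)},
\end{equation}
where $\pi$ ranges over nonnegative matrices with all row and column sums equal to $1/N$. The minimizer is the \textbf{same marginal Schr\"odinger bridge} of $\rho$ at temperature $s$, which Sinkhorn's algorithm computes. On $\R^d$ its \textbf{barycentric projection} is $\cB_s(x_i)=N\sum_j\pi_{ij}x_j$. The periodic version is given in Section \ref{sec:prelim}.

The key idea comes from Agarwal, Harchaoui, Mulcahy and Pal \cite{AHMP}. They compare the bridge of a density $\sigma$ with the law at times $0$ and $s$ of the Langevin diffusion that is stationary for $\sigma$. This law has the product form of a bridge, with potential $\sqrt\sigma$, apart from a Feynman--Kac factor. The function in that factor, called the harmonic characteristic in \cite{AHMP}, is exactly the function $\cU$ of \eqref{eq:U}. Under their assumptions, \cite[Corollary 1]{AHMP} states that the analogue of \eqref{eq:Ents} for a density satisfies
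\begin{equation}\label{eq:expansion}
\Ent_s(\sigma)=\Ent(\sigma)-\frac s8I(\sigma)+o(s^2).
\end{equation}
Now $\frac18I(\sigma)$ is the internal energy of the fluid \eqref{eq:madelung}, and the left side of \eqref{eq:expansion} remains finite for empirical measures. It therefore suffices to isolate the term linear in $s$. For $\eps\in(0,1]$ define the probability density
\begin{equation}\label{eq:weight}
w_\eps(s):=\frac{c_d}{\eps}\,\frac{(s/\eps)^{d+2}}{(1+s/\eps)^{2d+6}},\qquad s>0,
\end{equation}
where $c_d$ is a normalizing constant, and take
\begin{equation}\label{eq:Q}
\cQ_\eps(\bx):=\int_0^\infty\Ent_s(\bx)\,w_\eps'(s)\,ds .
\end{equation}
With $\cQ=\cQ_\eps$, Newton's equations for \eqref{eq:hamiltonian} read
\begin{equation}\label{eq:MIW}
\ddot x_i=-\nabla V(x_i)+F_i,\qquad F_i:=\int_0^\infty\frac2s\big(x_i-\cB_s(x_i)\big)\,w_\eps'(s)\,ds .
\end{equation}
Thus a world is repelled by its barycenters at low temperatures and attracted by those at higher temperatures.

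Our main result, Theorem \ref{thm:main}, concerns worlds sampled independently from $|\psi_0|^2$. If $y_i$ is the Bohmian trajectory issued from $x_i(0)$, then
\begin{equation}\label{eq:main}
\E\sup_{t\le T}\Big[\Was^2(\rho_t,|\psi_t|^2)+\frac1N\sum_i\big(|x_i-y_i|^2+|\dot x_i-\dot y_i|^2\big)\Big]\le C\eta,\qquad \eta:=\eps+\frac{L_N}{N\eps^{1+d/2}} .
\end{equation}
Here $L_N=(\log N)^d$ on $\R^d$ and $L_N=1$ on $\Tor^d$. The choice $\eps=N^{-2/(d+4)}$ makes $\eta$ of order $L_NN^{-2/(d+4)}$. Theorem \ref{thm:ground} treats equilibrium: for confining $V$, the least energy per world is within $C\eta$ of the ground state energy, and minimizing configurations approximate the ground state density.

The difficulty is that \eqref{eq:MIW} has no dissipation, and that the force it imitates involves three derivatives of a density that the worlds do not possess. The bridge supplies a density, namely the law $m_s$ of its position at half time. We show that $\cQ_\eps$ is an exact average of $\frac18I(m_s)$. Adding $\int\cU d\rho$ turns it, up to $O(\eps)$, into an average of $\frac18I(m_s|\sigma)$. This is the relative entropy per unit time between the stationary Langevin diffusions of $m_s$ and of $\sigma$. The comparison of \cite{AHMP} shows that this quantity is small initially. We then show that it stays small when $\sigma=|\psi_t|^2$ evolves by \eqref{eq:madelung}.

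\textbf{Discussion on Many Interacting Worlds.}
A proposal related to \cite{HDW} was made by Sebens \cite{sebens}. For $d=1$, \cite{HDW} gives a potential in terms of the gaps between consecutive worlds and simulates two-slit interference with it. Higher dimensional potentials are explored numerically in \cite{HHWD}. Particle discretizations of \eqref{eq:madelung} also appear in \cite{mocz,FHT}. The convergence theorems that we know of concern stationary states of harmonic oscillators. McKeague and Levin \cite{ML} treated the one-dimensional ground state, Chen and Th\`anh \cite{CT} found its optimal rate, and \cite{MPS,MS} treat excited and multidimensional states with constructions adapted to the oscillator. In contrast, \eqref{eq:main} is dynamical, and the one potential \eqref{eq:Q} serves for all $V$.

Hamiltonian particle systems are known to approximate fluids with a pressure law \cite{oelschlager,GMN}, whose energy contains no derivative of the density. Our Gr\"onwall argument is of modulated energy type \cite{serfaty}. At the continuum level it reduces to the relative energy method for Korteweg fluids \cite{GLT,BGL}. Averaging over scales is a known device for closing commutator estimates for pair interactions \cite{HRS}. Links between \eqref{eq:schrodinger}, diffusions and optimal transport go back at least to \cite{nelson,renesse}. On the side of bridges, the score function appears as the first order term of $\cB_s$ in \cite{AHMP,MP}, and \cite{sander,AHMP24} use it to approximate the heat flow. In \eqref{eq:MIW} that term cancels and the next one drives the motion.

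Three limitations should be stated. We do not analyze the particular one-dimensional potential of \cite{HDW}. We do not claim that the rate $\eta$ is optimal. Finally, Theorem \ref{thm:main} says nothing after a node has formed. Some restriction on nodes is unavoidable for every choice of $\cQ$; see Remark \ref{rmk:nodes}.

\textbf{Outline of the paper.}
Section \ref{sec:prelim} collects the facts needed about the Langevin diffusion and the bridge of a finite configuration. Section \ref{sec:langevin} extends \eqref{eq:expansion} to random samples. Section \ref{sec:dynamics} states the results on dynamics and ground states, and their proofs occupy Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}
Constants $C$, including those implicit in $O(\cdot)$, may depend on $d$, $V$, $T$ and on the density or wave function under discussion. They never depend on $N$, $\eps$, $s$ or $\bx$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the pairing and norm of $L^2(\M,dx)$, and $A:B$ for the full contraction of tensors. Let $\gamma_s$ be the density of $N(0,s\Id)$ on $\R^d$. Then $p_s(x,y)$ is $\gamma_s(x-y)$ or its periodization. Let $P_s$ be the heat semigroup and $\bar p_s:=p_s(x,x)=\max p_s$. Functions and measures on $\Tor^d$ are identified with periodic ones on $\R^d$.

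The weight \eqref{eq:weight} enters only through the following properties:
\begin{equation}\label{eq:wprop}
\int w_\eps'=0,\qquad \int sw_\eps'\,ds=-1,\qquad |sw_\eps'|\le(d+4)w_\eps,\qquad \int s^qw_\eps\,ds=C_q\eps^q\quad(|q|<d+3).
\end{equation}

Let $\sigma=e^{-g}$ be a smooth positive probability density. Its \textbf{Langevin diffusion} is Brownian motion with drift $-\frac12\nabla g$. Denote its law started from $x$ by $Q_x$, and Wiener measure started from $x$ by $W_x$. Suppose that $\cU$ is bounded below and, on $\R^d$, that $g\to\infty$ at infinity. Then the diffusion does not explode, $\sigma$ is stationary, and on paths indexed by $[0,s]$,
\begin{equation}\label{eq:girsanov}
\frac{dQ_x}{dW_x}(\omega)=\sqrt{\frac{\sigma(\omega_s)}{\sigma(x)}}\exp\Big(-\int_0^s\cU(\omega_r)\,dr\Big).
\end{equation}
See \cite[Section 2.2]{royer}. This formula is the starting point of \cite{AHMP}.

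Next fix $\bx\in\M^N$ and $s>0$. Following \cite{feydy}, consider
\[
\Psi(h,\bx):=\sum_{i,j}e^{h_i+h_j}p_s(x_i,x_j)-\frac2N\sum_i(h_i+\log N)-1,\qquad h\in\R^N .
\]
Each summand is convex in $h$. The terms with $i=j$ make $\Psi$ coercive, with positive definite Hessian in $h$. Hence it has a unique minimizer $h_i=\log a_i$, which is smooth in $(s,\bx)$. With $a:=\sum_ia_i\delta_{x_i}$, the first order conditions are
\begin{equation}\label{eq:sinkhorn}
a_i\,P_sa(x_i)=1/N,\qquad i=1,\dots,N .
\end{equation}
The symmetric matrix $\pi_{ij}=a_ia_jp_s(x_i,x_j)$ is thus admissible in \eqref{eq:Ents}. It is optimal, because any admissible $\pi'$ has a cost exceeding that of $\pi$ by $\sum\pi'_{ij}\log(\pi'_{ij}/\pi_{ij})\ge0$. Consequently
\begin{equation}\label{eq:variational}
\Ent_s(\bx)=\min_h\Psi(h,\bx)=2\int\log P_sa\,d\rho .
\end{equation}

On $\R^d$, let $(X,Y)=(x_i,x_j)$ with probability $\pi_{ij}$. On $\Tor^d$, let $(X,Y)=(x_i,x_j+k)$ with probability $a_ia_j\gamma_s(x_i-x_j-k)$, $k\in\mathbb{Z}^d$, and identify pairs that differ by a common integer shift. In both cases the pair is exchangeable, $X\sim\rho$, and
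\[
\cB_s(x_i):=\E[Y\,|\,X=x_i]=x_i+s\nabla\log P_sa(x_i).
\]
Let $G$ be a standard Gaussian vector independent of $(X,Y)$, and put
\[
\xi:=\frac{X-Y}{\sqrt s},\qquad M:=\frac{X+Y}2,\qquad Z:=M+\frac{\sqrt s}2G .
\]
The law $m_s$ of $Z$ is the \textbf{entropic midpoint}. Since $\gamma_s(x-y)\gamma_{s/4}(z-\frac{x+y}2)=\gamma_{s/2}(x-z)\gamma_{s/2}(y-z)$, we have
\[
m_s=b_s^2,\qquad b_s:=P_{s/2}a,\qquad \|b_s\|=1 .
\]
The same identity shows that, given $Z=z$, the variables $X$ and $Y$ are independent with law $\gamma_{s/2}(x-z)a(dx)/b_s(z)$. Completing the square in each of them gives
\begin{equation}\label{eq:generating}
m_s(z)\,\E\big[e^{\theta\cdot\xi-|\theta|^2/2}\,\big|\,Z=z\big]=b_s\big(z+\tfrac{\sqrt s}2\theta\big)\,b_s\big(z-\tfrac{\sqrt s}2\theta\big),\qquad\theta\in\R^d .
\end{equation}
On $\R^d$ the function $b_s$ is a finite mixture of Gaussians. This justifies all integrations by parts against $b_s$ or $m_s$ below.

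The first lemma identifies the force and the energy. For densities, formulas like the first one are found in \cite{conforti} and \cite[Section 3]{AHMP}.

\begin{lemma}\label{lem:structure}
For all $\bx$ and $s$,
\begin{equation}\label{eq:sderiv}
\partial_s\Ent_s(\bx)=-\frac18I(m_s)=\frac{\E|\xi|^2-d}{2s}.
\end{equation}
The function $\cQ_\eps$ is of class $C^2$ with bounded Hessian, $-N\nabla_{x_i}\cQ_\eps=F_i$, and
\begin{equation}\label{eq:QFisher}
\cQ_\eps(\bx)=\frac18\int_0^\infty I(m_s)\,w_\eps(s)\,ds .
\end{equation}
In particular, \eqref{eq:MIW} has a unique global solution for all initial data, and it conserves \eqref{eq:hamiltonian}.
\end{lemma}

\begin{proof}
By \eqref{eq:variational}, first derivatives of $\Ent_s$ can be computed with the $a_i$ held fixed. The $s$-derivative of $\langle a,P_sa\rangle=\|P_{s/2}a\|^2$ is $-\frac12\|\nabla b_s\|^2=-\frac18I(m_s)$. Differentiating $\gamma_s$ directly gives the other expression in \eqref{eq:sderiv}. It follows that $\E|\xi|^2\le d$. Similarly, by \eqref{eq:sinkhorn},
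\[
\nabla_{x_i}\Ent_s=2a_i\nabla P_sa(x_i)=\frac2{Ns}\big(\cB_s(x_i)-x_i\big).
\]
It remains to justify differentiation under the integral \eqref{eq:Q}. In this paragraph only, constants may depend on $N$. The choice $e^{h_i}=N^{-1}\bar p_s^{-1/2}$ gives $\Ent_s\le\log\bar p_s$. The bound $a_i^2\bar p_s\le1/N$ gives $\Ent_s\ge\log(\bar p_s/N)$. From $\E|\xi|^2\le d$ we get, at the minimizer,
\[
|\nabla_\bx\Psi|+|\nabla_h\nabla_\bx\Psi|\le Cs^{-1/2},\qquad|\nabla^2_\bx\Psi|\le Cs^{-1}.
\]
The matrix $\pi$ is positive semidefinite, so $\nabla^2_h\Psi=\frac2N\Id+2\pi\ge\frac2N\Id$ there. The Hessian of $\Ent_s$ is the Schur complement $\nabla_\bx^2\Psi-\nabla_\bx\nabla_h\Psi(\nabla^2_h\Psi)^{-1}\nabla_h\nabla_\bx\Psi$, and so it is bounded by $C/s$. By \eqref{eq:wprop}, all of these bounds are integrable against $|w_\eps'|$. Finally, \eqref{eq:QFisher} follows from \eqref{eq:sderiv} by an integration by parts in $s$.
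\end{proof}

The next estimates hold for every configuration, however irregular.

\begin{lemma}\label{lem:moments}
Let $\chi\ge1$ be a $1$-Lipschitz function on $\M$.
\begin{itemize}
\item[(1)] $\E[\chi(X)\chi(Y)e^{|\xi|^2/4}]\le2^{d/2}\int\chi^2d\rho$. In particular, each moment of $\xi$ is bounded by a constant.
\item[(2)] $\|\nabla^kb_s\|\le Cs^{-k/2}$ for $k=1,2,3$.
\item[(3)] If $|\nabla^2\Phi|\le\chi^2$, then $\big|\int\Phi\,d\rho-\int\Phi\,dm_s\big|\le Cs\big(s+\int\chi^2d\rho\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) We have $\gamma_s(x)e^{|x|^2/4s}=2^{d/2}\gamma_{2s}(x)$, so the expectation equals $2^{d/2}\|P_s(\chi a)\|^2$. As $P_{s/2}$ is a contraction,
\[
\|P_s(\chi a)\|^2\le\|P_{s/2}(\chi a)\|^2=\E[\chi(X)\chi(Y)]\le\int\chi^2d\rho .
\]
(2) Since $\gamma_{s/2}\le2^{d/2}\gamma_s$ and $a\ge0$, we have $\|P_{s/4}a\|^2=\langle a,P_{s/2}a\rangle\le2^{d/2}$. Now apply $\nabla^kP_{s/4}$, which has norm at most $Cs^{-k/2}$ on $L^2$.

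(3) Put $R=\sqrt s(|\xi|+|G|)$. Every point of the segments $[X,Y]$ and $[M,Z]$ is within $R$ of both $X$ and $Y$. Hence $\chi^2\le2\chi(X)\chi(Y)+2R^2$ on these segments. Taylor's formula at $M$ gives
\[
\Big|\frac{\Phi(X)+\Phi(Y)}2-\Phi(Z)+\nabla\Phi(M)\cdot(Z-M)\Big|\le CR^2\big(\chi(X)\chi(Y)+R^2\big).
\]
The gradient term has mean zero. Take expectations and use (1).
\end{proof}

\section{Approximation of the Interworld Potential by Langevin Diffusion}\label{sec:langevin}
The purpose of this section is to show that $\cQ_\eps$, evaluated on a sample from $\sigma$, has mean close to $\frac18I(\sigma)$.

\begin{assumption}\label{ass:density}
The probability density $\sigma=e^{-g}$ is smooth and positive, and
\begin{itemize}
\item[(1)] $\cU$ is bounded below and $\sqrt\sigma\in H^2(\M)$;
\item[(2)] if $\M=\R^d$, then $\sigma(x)\le Ce^{-c|x|}$ for some $c>0$.
\end{itemize}
\end{assumption}

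Every smooth positive density on $\Tor^d$ and every nondegenerate Gaussian qualifies. Under this assumption \eqref{eq:girsanov} holds and $\Ent(\sigma)$ is finite. Moreover $\cU\sigma=\frac12\sqrt\sigma\Delta\sqrt\sigma$ is integrable, and
\begin{equation}\label{eq:meanU}
\int\cU\,d\sigma=-\frac18I(\sigma).
\end{equation}

\begin{theorem}\label{thm:sample}
Let $\sigma$ satisfy Assumption \ref{ass:density}, and let $x_1,\dots,x_N$, $N\ge2$, be independent with law $\sigma$. For all $s>0$,
\begin{equation}\label{eq:sample}
-Cs^2\le\E\,\Ent_s(\bx)-\Ent(\sigma)+\frac s8I(\sigma)\le C\Big(s^2+\frac{L_N}{Ns^{d/2}}\Big).
\end{equation}
Consequently, $\big|\E\,\cQ_\eps(\bx)-\frac18I(\sigma)\big|\le C\eta$ for all $\eps\in(0,1]$.
\end{theorem}

The standard Gaussian on $\R$ illustrates what this means for the force. Its bridge has correlation $\frac12(\sqrt{s^2+4}-s)$ \cite[Section 3]{AHMP}. Hence $\frac2s(\cB_s(x)-x)=(-1+\frac s4+O(s^3))x$. The first term is the score, which \eqref{eq:wprop} removes from \eqref{eq:MIW}. The second is $s\nabla\cU(x)$, which leaves the quantum force.

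\begin{proof}[Proof of Theorem \ref{thm:sample}]
By \eqref{eq:girsanov}, the Langevin diffusion suggests $\sqrt\sigma$ as a substitute for the unknown potential of the bridge. We use it as a trial function in two opposite variational bounds. Put $\kappa(s):=\langle\sqrt\sigma,P_s\sqrt\sigma\rangle$. The spectral theorem and the inequality $e^{-r}\le1-r+r^2/2$ for $r\ge0$ give
\begin{equation}\label{eq:kappa}
\kappa(s)\le1-\frac s8I(\sigma)+\frac{s^2}8\|\Delta\sqrt\sigma\|^2 .
\end{equation}

\noindent\textbf{Step 1.} The lower bound. By Jensen's inequality, \eqref{eq:sinkhorn} and Cauchy--Schwarz,
\[
\int\log\frac{P_s\sqrt\sigma}{P_sa}\,d\rho\le\log\langle a,P_s\sqrt\sigma\rangle=\log\langle b_s,P_{s/2}\sqrt\sigma\rangle\le\frac12\log\kappa(s).
\]
Hence \eqref{eq:variational} gives $\Ent_s(\bx)\ge2\int\log P_s\sqrt\sigma\,d\rho+1-\kappa(s)$. On the other hand, \eqref{eq:girsanov} says that
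\[
P_s\sqrt\sigma(x)=\sqrt{\sigma(x)}\;\E_{Q_x}\exp\Big(\int_0^s\cU(\omega_r)\,dr\Big).
\]
Take logarithms, apply Jensen's inequality, and integrate against $\sigma$. Stationarity and \eqref{eq:meanU} yield
\[
2\int\log P_s\sqrt\sigma\,d\sigma\ge\Ent(\sigma)-\frac s4I(\sigma).
\]
Since $\E\rho=\sigma$, the lower bound in \eqref{eq:sample} now follows from \eqref{eq:kappa}.

\noindent\textbf{Step 2.} The upper bound. Let $\delta:=\bar p_s/N$ and $\Theta:=\int\log(1+\delta/\sigma)\,d\sigma$. In \eqref{eq:variational} take $e^{h_i}=N^{-1}(\sigma(x_i)+\delta)^{-1/2}$. The linear part of $\Psi$ equals $\int\log(\sigma+\delta)d\rho$, whose mean is $\Ent(\sigma)+\Theta$. In the double sum, the terms with $i\ne j$ have total mean at most $\kappa(s)$. The terms with $i=j$ have total mean $\int\frac{\delta}{\sigma+\delta}d\sigma\le\Theta$. Thus
\[
\E\,\Ent_s(\bx)\le\Ent(\sigma)+\kappa(s)-1+2\Theta .
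\]
To bound $\Theta$, note that $\sigma\log(1+\delta/\sigma)\le\min\{\delta,\sqrt{\delta\sigma}\}$. If $s\ge1$, then $\delta\le C$ and so $\Theta\le C\le Cs^2$. If $s\le1$, then $c/N\le\delta\le C/(Ns^{d/2})$. On $\Tor^d$ we conclude with $\Theta\le\delta$. On $\R^d$, choose $R=C\log N$ so that $\int_{|x|>R}\sqrt\sigma\,dx\le N^{-1/2}$. Then
\[
\Theta\le C\delta R^d+\sqrt{\delta/N}\le CL_N\delta .
\]
Together with \eqref{eq:kappa}, this proves \eqref{eq:sample}.

\noindent\textbf{Step 3.} Integrate the middle expression of \eqref{eq:sample} against $w_\eps'$. Fubini's theorem applies by the deterministic bounds on $\Ent_s$ in the proof of Lemma \ref{lem:structure}. By \eqref{eq:wprop} the result is $\E\,\cQ_\eps-\frac18I(\sigma)$, and its absolute value is at most
\[
C\int_0^\infty\Big(s+\frac{L_N}{Ns^{1+d/2}}\Big)w_\eps(s)\,ds\le C\eta .\qedhere
\]
\end{proof}

\section{Small Temperature Approximation to the Schr\"odinger Equation}\label{sec:dynamics}
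We first state and discuss the three results of this section, and defer their proofs to Section \ref{sec:proofs}.

\begin{assumption}\label{ass:wave}
The function $\psi$ is a smooth solution of \eqref{eq:schrodinger} on $[0,T]\times\M$ that vanishes nowhere. If $\M=\R^d$, then in addition
\begin{itemize}
\item[(1)] the spatial derivatives of $\log\psi$ of orders $2$ through $6$ are bounded on $[0,T]\times\R^d$;
\item[(2)] $|\psi_0(x)|\le Ce^{-c|x|}$ for some $c>0$.
\end{itemize}
\end{assumption}

On the torus the bounds in (1) are automatic, so every smooth solution is covered until its first node appears. The phase $S$ is then defined on the covering space, and its derivatives are periodic. On $\R^d$ the assumption holds, for every $T$, for Gaussian packets in quadratic potentials. It also holds for the free evolution of two Gaussian slits centered at $\pm\lambda e_1$,
\[
\psi_t(x)=c\,(1+it)^{-d/2}\exp\Big(-\frac{|x|^2+\lambda^2}{2(1+it)}\Big)\cosh\Big(\frac{\lambda\,x\cdot e_1}{1+it}\Big),
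\]
which is the type of experiment simulated in \cite{HDW}. Indeed, $|\cosh z|^2=\sinh^2(\operatorname{Re}z)+\cos^2(\operatorname{Im}z)$. Here $\operatorname{Im}z=-t\operatorname{Re}z$, so $|\cosh z|$ is bounded below and $\tanh z$ is bounded for $t\le T$. The derivatives of $\log\cosh z$ are polynomials in $\tanh z$.

\begin{theorem}\label{thm:main}
Let $\psi$ satisfy Assumption \ref{ass:wave}. Let $x_1(0),\dots,x_N(0)$ be independent with law $|\psi_0|^2$, let $\dot x_i(0)=u_0(x_i(0))$, and let the worlds evolve by \eqref{eq:MIW}. Let $y_i$ solve $\dot y_i=u_t(y_i)$ with $y_i(0)=x_i(0)$. Then there is a constant $C$ such that \eqref{eq:main} holds for all $N\ge2$ and $\eps\in(0,1]$. In particular, the left side of \eqref{eq:main} tends to zero whenever $\eps\to0$ and $N\eps^{1+d/2}/L_N\to\infty$.
\end{theorem}

On the torus, $x_i-y_i$ is computed from lifts with the same starting point. Theorem \ref{thm:main} is a consequence of a deterministic stability estimate. From now on let $\chi(x)=(1+|x|^2)^{1/2}$ on $\R^d$ and $\chi=1$ on $\Tor^d$. For a solution of \eqref{eq:MIW}, with midpoints $m_{s,t}$ computed from $\bx(t)$, define
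\[
\cK_t:=\frac1{2N}\sum_i|\dot x_i-u_t(x_i)|^2,\qquad\cJ_t:=\int_0^\infty I(m_{s,t}|\sigma_t)\,w_\eps(s)\,ds,\qquad\cM_t:=\int\chi^2d\rho_t .
\]

\begin{theorem}\label{thm:stability}
Under Assumption \ref{ass:wave}, for all $N\ge1$ and $\eps\in(0,1]$, every solution of \eqref{eq:MIW} satisfies
\[
\sup_{t\le T}\,(\cK_t+\cJ_t)\le C\,(\cK_0+\cJ_0+\eps\cM_0).
\]
\end{theorem}

No relation between $N$ and $\eps$ and no separation between the worlds is required here. The number of worlds matters only for making $\cJ_0$ small.

\begin{remark}\label{rmk:nodes}
No interworld potential can reproduce every smooth solution of \eqref{eq:schrodinger}. Take $\M=\R$, $V=0$, and a smooth $f\ge0$ supported in $(1,2)$ with $\|f\|^2=\frac12$. The data $\psi_0^\pm(x)=f(x)\pm f(-x)$ have the same density and zero velocity, so they prescribe the same initial state for the worlds. However, $\psi_t^-(0)=0$ by oddness, whereas $\psi_t^+(0)=2(2\pi it)^{-1/2}\int e^{iy^2/2t}f(y)dy\ne0$ for $t\ge2$. Obstructions of this kind are well known for \eqref{eq:madelung}; see \cite{wallstrom,markowich}.
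\end{remark}

The last result concerns ground states and does not need Assumption \ref{ass:wave}. If $\M=\R^d$, suppose that $V\to\infty$ at infinity. Then $-\frac12\Delta+V$ has discrete spectrum and a simple lowest eigenvalue $\lambda_0$. The normalized eigenfunction $\phi$ is smooth and positive, and on $\R^d$ it decays exponentially \cite[Chapter XIII]{reedsimon}. Write
\[
\cE(\bx):=\cQ_\eps(\bx)+\int V d\rho,\qquad\dBL(\mu,\nu):=\sup\Big\{\int f\,d(\mu-\nu):|f|\le1,\ \mathrm{Lip}(f)\le1\Big\}.
\]

\begin{theorem}\label{thm:ground}
In this setting, for all $N\ge2$ and $\eps\in(0,1]$, the function $\cE$ attains its minimum, and
\[
\lambda_0-C\eps\le\min\cE\le\lambda_0+C\eta .
\]
Every minimizer satisfies $\dBL^2(\rho,\phi^2)\le C\eta$. If the worlds start at rest from independent positions with law $\phi^2$, then
\[
\E\sup_{t\ge0}\Big[\dBL^2(\rho_t,\phi^2)+\frac1N\sum_i|\dot x_i|^2\Big]\le C\eta .
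\]
\end{theorem}

\subsection{Technical Lemmas and Proofs}\label{sec:proofs}
The proofs rest on three lemmas. In them Assumption \ref{ass:wave} is in force, and $t\in[0,T]$ is fixed and omitted from the notation. The configuration $\bx$ is arbitrary, and all constants are uniform in $t$. Note that the derivatives of $g$ and $S$ of orders $2$ through $6$ are bounded, and that $|\nabla g|+|u|\le C\chi$.

The first lemma relates the interworld potential to the Langevin diffusion of $\sigma$.

\begin{lemma}\label{lem:coercive}
We have $\big|\cQ_\eps(\bx)+\int\cU d\rho-\frac18\cJ\big|\le C\eps\cM$.
\end{lemma}

\begin{proof}
Expanding the square and integrating by parts,
\[
I(m_s|\sigma)=I(m_s)+\int\big(|\nabla g|^2-2\Delta g\big)dm_s=I(m_s)+8\int\cU\,dm_s .
\]
Since $|\nabla^2\cU|\le C\chi^2$, Lemma \ref{lem:moments}(3) lets us replace $\int\cU dm_s$ by $\int\cU d\rho$ at a cost $Cs(s+\cM)$. Integrate against $w_\eps$, and use \eqref{eq:QFisher}, \eqref{eq:wprop} and $\cM\ge1$.
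\end{proof}

The second lemma is the main estimate. It tests the force at temperature $s$ against the smooth field $u$, and recovers the quantum stress of the midpoint. Define
\[
\cV_s:=\frac2s\int u\cdot(x-\cB_s(x))\,d\rho,\qquad\cT(m):=\frac14\int\nabla^2S:\nabla^2\log m\;dm .
\]

\begin{lemma}\label{lem:virial}
For all $s>0$,
\[
\Big|\frac1s\Big(\cV_s-\int\Delta S\,d\rho\Big)-\cT(m_s)\Big|\le C\big(I(m_s|\sigma)+s+s^2\big).
\]
\end{lemma}

\begin{proof}
Write $b=b_s$ and $m=m_s$.

\noindent\textbf{Step 1.} Expansion about the midpoint. By exchangeability,
\[
\cV_s=s^{-1/2}\,\E\big[(u(X)-u(Y))\cdot\xi\big],\qquad\int\Delta S\,d\rho=\tfrac12\E\big[\Delta S(X)+\Delta S(Y)\big].
\]
Expand at $M$, using $X,Y=M\pm\frac{\sqrt s}2\xi$. The remainders involve $\nabla^6S$ and moments of $\xi$, which Lemma \ref{lem:moments}(1) controls. We obtain
\begin{align*}
\cV_s&=\E\Big[\nabla^2S(M):\xi^{\otimes2}+\frac s{24}\nabla^4S(M):\xi^{\otimes4}\Big]+O(s^2),\\
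\int\Delta S\,d\rho&=\E\Big[\Delta S(M)+\frac s8\nabla^2\Delta S(M):\xi^{\otimes2}\Big]+O(s^2).
\end{align*}
Let $H_k$ be the Hermite tensors of $\xi$, defined by $e^{\theta\cdot\xi-|\theta|^2/2}=\sum_kH_k:\theta^{\otimes k}/k!$. Then
\[
\xi^{\otimes2}=H_2+\Id,\qquad\nabla^4S:\xi^{\otimes4}=\nabla^4S:H_4+6\nabla^2\Delta S:H_2+3\Delta^2S .
\]
On subtracting the two expansions, the terms in $\Delta S$ and $\Delta^2S$ cancel. What remains is
\[
\cV_s-\int\Delta S\,d\rho=\E\Big[\Big(\nabla^2S+\frac s8\nabla^2\Delta S\Big)(M):H_2+\frac s{24}\nabla^4S(M):H_4\Big]+O(s^2).
\]
Given $(X,Y)$, the variable $Z$ is Gaussian with mean $M$ and covariance $\frac s4\Id$. So the conditional mean of $\nabla^2S(Z)$ is $(\nabla^2S+\frac s8\nabla^2\Delta S)(M)+O(s^2)$, and that of $\nabla^4S(Z)$ is $\nabla^4S(M)+O(s)$. Therefore
\begin{equation}\label{eq:hermite}
\cV_s-\int\Delta S\,d\rho=\E\big[\nabla^2S(Z):H_2\big]+\frac s{24}\E\big[\nabla^4S(Z):H_4\big]+O(s^2).
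\end{equation}

\noindent\textbf{Step 2.} The Hermite moments. Compare the terms of degrees two and four in $\theta$ on the two sides of \eqref{eq:generating}. With $\mathrm{Sym}$ denoting symmetrization,
\begin{align*}
m\,\E[H_2\,|\,Z=\cdot\,]&=\frac s2\big(b\nabla^2b-\nabla b\otimes\nabla b\big)=\frac s4\,m\nabla^2\log m,\\
m\,\E[H_4\,|\,Z=\cdot\,]&=\frac{s^2}{16}\,\mathrm{Sym}\big(2b\nabla^4b-8\nabla b\otimes\nabla^3b+6\nabla^2b\otimes\nabla^2b\big).
\end{align*}
Hence the first term on the right of \eqref{eq:hermite} is exactly $s\cT(m)$. In the second term, integrate by parts until each factor $b$ carries at most two derivatives. At most two derivatives fall on $\nabla^4S$, so
\begin{equation}\label{eq:H4}
\big|\E[\nabla^4S(Z):H_4]\big|\le Cs^2\|b\|_{H^2}^2\le Cs^2\big(1+\|\Delta b\|^2\big).
\end{equation}

\noindent\textbf{Step 3.} A bound on $\|\Delta b\|$. Put $r:=\nabla b+\frac12b\nabla g$, so that $4\|r\|^2=I(m|\sigma)$. Then
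\[
\|\Delta b\|^2=-\int\nabla\Delta b\cdot\nabla b=-\int\nabla\Delta b\cdot r-\frac12\int\Delta b\,\big(\nabla b\cdot\nabla g+b\Delta g\big).
\]
The possibly unbounded factor $\nabla g$ is removed by the identity
\[
\int\Delta b\,\nabla b\cdot\nabla g=-\int\nabla^2g:(\nabla b)^{\otimes2}+\frac12\int\Delta g\,|\nabla b|^2 .
\]
By Lemma \ref{lem:moments}(2), it follows that
\[
\|\Delta b\|^2\le\|\nabla\Delta b\|\,\|r\|+C\big(\|\nabla b\|^2+\|\Delta b\|\big)\le Cs^{-3/2}I(m|\sigma)^{1/2}+Cs^{-1}.
\]
Thus $s^2\|\Delta b\|^2\le C(I(m|\sigma)+s)$. Insert this in \eqref{eq:H4}, and divide \eqref{eq:hermite} by $s$.
\end{proof}

The third lemma is the continuum identity behind the relative energy method of \cite{GLT,BGL}. Let $D:=\partial_t+u\cdot\nabla$.

\begin{lemma}\label{lem:stress}
We have $|\nabla^2D\cU|\le C\chi^2$. Moreover, with $m=m_s$ and $\zeta:=\nabla\log(m/\sigma)$,
\[
\cT(m)+\int D\cU\,dm=-\frac14\int\nabla^2S:\zeta^{\otimes2}\,dm .
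\]
\end{lemma}

\begin{proof}
Write $A=\nabla^2S$. The continuity equation in \eqref{eq:madelung} is $Dg=\Delta S$. Differentiating it in space,
\[
D\nabla g=\nabla\Delta S-A\nabla g,\qquad D\Delta g=\Delta^2S-\nabla\Delta S\cdot\nabla g-2A:\nabla^2g .
\]
Hence, by \eqref{eq:U},
\begin{equation}\label{eq:DU}
-4D\cU=\Delta^2S-2\nabla\Delta S\cdot\nabla g-2A:\nabla^2g+A:(\nabla g)^{\otimes2},
\end{equation}
which gives the first claim. For the second, use $m\nabla^2\log m=\nabla^2m-m(\nabla\log m)^{\otimes2}$ and
\[
A:(\nabla\log m)^{\otimes2}=A:\zeta^{\otimes2}-2A\nabla g\cdot\nabla\log m-A:(\nabla g)^{\otimes2}.
\]
These give
\[
4\cT(m)=\int A:\nabla^2m+2\int A\nabla g\cdot\nabla m+\int A:(\nabla g)^{\otimes2}dm-\int A:\zeta^{\otimes2}dm .
\]
After integrating by parts in the first two terms, the first three add up to the integral of \eqref{eq:DU} against $m$.
\end{proof}

We can now prove the theorems, beginning with the stability estimate.

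\begin{proof}[Proof of Theorem \ref{thm:stability}]
Consider the modulated energy
\[
\cH_t:=\cK_t+\cQ_\eps(\bx(t))+\int\cU_t\,d\rho_t,
\]
and put $e_i:=\dot x_i-u_t(x_i)$. By \eqref{eq:MIW} and \eqref{eq:madelung},
\[
\dot e_i=F_i-\nabla\cU(x_i)-\nabla^2S(x_i)e_i .
\]
By Lemma \ref{lem:structure}, $\frac d{dt}\cQ_\eps=-\frac1N\sum_iF_i\cdot\dot x_i$. Also $\frac d{dt}\cU_t(x_i)=D\cU(x_i)+e_i\cdot\nabla\cU(x_i)$. Adding the three contributions,
\begin{equation}\label{eq:dH}
\dot\cH=-\frac1N\sum_i\nabla^2S(x_i):e_i^{\otimes2}-\frac1N\sum_iu(x_i)\cdot F_i+\int D\cU\,d\rho .
\end{equation}
The first term is at most $C\cK$. The second equals $-\int\cV_sw_\eps'ds$. By the first two identities in \eqref{eq:wprop}, the last two terms of \eqref{eq:dH} add up to
\[
\int_0^\infty\Big[\frac1s\Big(\cV_s-\int\Delta S\,d\rho\Big)+\int D\cU\,d\rho\Big]\big(-sw_\eps'(s)\big)\,ds .
\]
By Lemma \ref{lem:virial} and Lemma \ref{lem:moments}(3), the bracket differs from $\cT(m_s)+\int D\cU\,dm_s$ by at most $C(I(m_s|\sigma)+s\cM+s^2)$. By Lemma \ref{lem:stress}, the latter expression is itself at most $CI(m_s|\sigma)$ in absolute value. Now the bound $|sw_\eps'|\le Cw_\eps$, for which the weight was chosen, gives
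\[
\dot\cH\le C(\cK+\cJ+\eps\cM).
\]
Since $|u|\le C\chi$, we also have $\dot\cM\le C(\cM+\cK)$. By Lemma \ref{lem:coercive}, there is a constant $C_1$ such that $\mathcal Y:=\cH+C_1\eps\cM$ satisfies
\[
\cK+\tfrac18\cJ+\eps\cM\le\mathcal Y\le C(\cK+\cJ+\eps\cM).
\]
Therefore $\dot{\mathcal Y}\le C\mathcal Y$, and Gr\"onwall's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The density $\sigma_0$ satisfies Assumption \ref{ass:density}. Indeed, $-C\le\cU_0\le C\chi^2$, and so $\Delta\sqrt{\sigma_0}=2\cU_0\sqrt{\sigma_0}$ is square integrable. We have $\cK_0=0$ and $\E\cM_0\le C$. By Lemma \ref{lem:coercive}, \eqref{eq:meanU} and Theorem \ref{thm:sample},
\[
\tfrac18\E\cJ_0\le\E\,\cQ_\eps(\bx(0))-\tfrac18I(\sigma_0)+C\eps\le C\eta .
\]
Theorem \ref{thm:stability} then gives $\E\sup_{t\le T}\cK_t\le C\eta$. As $u_t$ is uniformly Lipschitz, $|\dot x_i-\dot y_i|\le|e_i|+C|x_i-y_i|$. Gr\"onwall's inequality yields
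\[
\sup_{t\le T}\frac1N\sum_i\big(|x_i-y_i|^2+|\dot x_i-\dot y_i|^2\big)\le C\sup_{t\le T}\cK_t .
\]
The flow of $u$ is Lipschitz and, by \eqref{eq:madelung}, it pushes $\sigma_0$ to $\sigma_t$. Hence
\[
\Was^2(\rho_t,\sigma_t)\le\frac2N\sum_i|x_i-y_i|^2+C\,\Was^2(\rho_0,\sigma_0).
\]
For a law with all moments finite, \cite[Theorem 1]{FG} gives $\E\Was^2(\rho_0,\sigma_0)\le C(N^{-1/2}\log N+N^{-2/d})$. This is at most $CN^{-2/(d+4)}$. Finally $N^{-2/(d+4)}\le C\eta$ for every $\eps$, as one sees by distinguishing $\eps\ge N^{-2/(d+4)}$ from $\eps<N^{-2/(d+4)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ground}]
The minimum is attained because $\cQ_\eps$ is continuous and nonnegative, and either $V$ is coercive or $\M$ is compact. Let $\beta>0$ be the gap between the two lowest eigenvalues. Since $0\le\langle b_s,\phi\rangle\le1$,
\[
\frac18I(m_s)+\int Vdm_s=\big\langle b_s,(-\tfrac12\Delta+V)b_s\big\rangle\ge\lambda_0+\beta\big(1-\langle b_s,\phi\rangle^2\big)\ge\lambda_0+\frac\beta2\|b_s-\phi\|^2 .
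\]
Lemma \ref{lem:moments}(3), with the weight $1$ in place of $\chi$, gives $|\int Vd\rho-\int Vdm_s|\le C(s+s^2)$. Furthermore,
\[
\dBL(\rho,\phi^2)\le\E|X-Z|+\int|b_s^2-\phi^2|\le C\sqrt s+2\|b_s-\phi\| .
\]
Integrating against $w_\eps$ and using \eqref{eq:QFisher}, we find $c>0$ such that every configuration satisfies
\begin{equation}\label{eq:groundlower}
\cE(\bx)\ge\lambda_0-C\eps+c\,\dBL^2(\rho,\phi^2).
\end{equation}
For $\sigma=\phi^2$ we have $\cU=V-\lambda_0$, which is bounded below and grows at most quadratically. So Assumption \ref{ass:density} holds. For an independent sample from $\phi^2$, Theorem \ref{thm:sample} gives
\begin{equation}\label{eq:groundupper}
\E\,\cE(\bx)\le\frac18I(\phi^2)+\int V\phi^2+C\eta=\lambda_0+C\eta .
\end{equation}
The statements on the minimum and on minimizers follow from \eqref{eq:groundlower} and \eqref{eq:groundupper}. For worlds started at rest, conservation of energy and \eqref{eq:groundlower} give, at all times,
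\[
\frac1{2N}\sum_i|\dot x_i|^2+c\,\dBL^2(\rho_t,\phi^2)\le\cE(\bx(0))-\lambda_0+C\eps .
\]
Take the supremum over $t$, then the expectation, and apply \eqref{eq:groundupper}.
\end{proof}

\end{document}
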